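\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\sN}{{\sf N}}
\newcommand{\sR}{{\sf R}}

\begin{document}

\title{The growth law of Glasma instabilities and of the NLO multiplicity from the Yang-Mills equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $\exp(C\sqrt\tau)$ growth of Glasma fluctuations from the Yang-Mills equations, with the exact constant $C$, for color-diagonal boost invariant backgrounds in a periodic box. We also obtain the width of the unstable band, the exponent of boost invariant perturbations and the growth of the gluon multiplicity at next-to-leading order.
\end{abstract}

\section{Introduction}

The Glasma is the boost invariant classical field left behind when two Color Glass Condensates (CGCs) collide. We compute two of its late time properties: i) the amplification of small fluctuations and ii) the gluon multiplicity at next-to-leading order (NLO). Venugopalan~\cite{RV} argued that the two are closely tied. He described simulations~\cite{Paul} in which fluctuations grow as $\exp(0.425\sqrt{\Lambda_s\tau})$, and pointed out that their resemblance to the Weibel instability of hard loop theory was unexplained.

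The $\sqrt\tau$ law was anticipated in Ref.~\cite{ALM}. Romatschke and Rebhan~\cite{RR} obtained it analytically in hard loop theory, where the background field is replaced by particles. It has been confirmed in further simulations~\cite{Sim} and is the input to estimates of secular terms at NLO~\cite{Secular}. Recently it was also observed for {\it boost invariant} perturbations~\cite{PAL}, although the corresponding modes of Ref.~\cite{RR} only oscillate. Analytic stability studies of the expanding Yang-Mills field itself use homogeneous backgrounds and find other growth laws~\cite{Homog}. The closest precursor of our work is Ref.~\cite{Gong}, which showed that one Abelian standing wave, without expansion, is unstable at a rate proportional to its amplitude.

To our knowledge the law has not been derived from the Yang-Mills equations of an expanding system. We prove it here, with matching upper and lower bounds, for a family of exact inhomogeneous solutions. The fluctuations obey the full linearized equations, with no truncation of modes and no hard loop approximation. The backgrounds are color-diagonal, so we do not compute the number $0.425$, which belongs to the McLerran-Venugopalan ensemble.

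\section{Multi-particle production in an Abelian Glasma}

How much can a given Glasma field amplify a fluctuation? As in the simulations, we take the transverse plane to be a periodic box. Box averages are written $\av{\cdot}$ and a prime denotes $\partial_\tau$. Vectors are given in the orthonormal frame, so $A_z=A_\eta/\tau$.

Let the SU($N_c$) background lie in the Cartan subalgebra. Its diagonal fluctuations are free, and the others decouple root by root. We fix a root $\alpha$ and write $A$ for $g\alpha(A)$. Suppose that $E_z$ and $B_z$ at $\tau=0$ have Fourier coefficients ${\cal E}_p,{\cal B}_p$ supported on a finite, non-empty set $S=-S$ of non-zero lattice momenta. The exact solution with $A_\tau=0$ is
\begin{equation}
A=\sum_{p\in S}\frac{e^{ip\cdot x_\perp}}{|p|}\Big[{\cal E}_p\,\hat z\,J_1(|p|\tau)-i{\cal B}_p\,\hat z\times\hat p\,J_0(|p|\tau)\Big].
\label{bg}
\end{equation}

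Some of these fields arise exactly from the CGC initial conditions~\cite{KMW}. Take odd periodic functions $h_1(x),h_2(x)$, SU(2) generators $t^a$, and a solution of $\partial_xV^\dagger=-ig(h_1t^1+h_2t^2)V^\dagger$. Give the two nuclei the fields $h_1Vt^1V^\dagger$ and $h_2Vt^2V^\dagger$ along $\hat x$. Both are pure gauges, and oddness makes $V$ and their Wilson lines periodic. Their sum is $(i/g)V\partial_xV^\dagger$. Removing it leaves $A_\perp=0$ and $E_z\propto gh_1h_2\,t^3$. The choice $h_n\propto\sin nkx$ gives a field of the form (\ref{bg}).

Replace $J_n$ by $H_n^{(2)}/2$ in the $p$-th term of (\ref{bg}) and add the complex conjugate. This defines a real exact solution $A^p$ that travels along $\hat p$, and $A=\sum_pA^p$. With $\eps=\tau^{-1/2}$,
\begin{equation}
\fl A=\eps\sum_{k\in{\cal K}}a_ke^{ik\cdot x}+O(\eps^3),\qquad \av{(A^p)^2}\simeq\eps^2m_p^2,\qquad m_p^2=\frac{|{\cal E}_p|^2+|{\cal B}_p|^2}{\pi|p|^3}.
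\end{equation}
Here ${\cal K}=\{\pm(|p|,p):p\in S\}$ is a set of null vectors, the signature is $(-+++)$, and $a_{-k}=a_k^*$ is spatial with $a_k\cdot k=0$. We define
\begin{equation}
m^2=\sum_pm_p^2,\qquad \sN=\sum_pm_p^2\,\hat p\hat p^T,\qquad \Gamma^2=\lambda_{\max}(\sN),
\end{equation}
and let ${\cal P}$ be the largest eigenvalue of $\sum_p|p|^2m_p^2\,\hat p\hat p^T$.

We call the background {\it quartet-free} if the sums $k+l$, over unordered pairs of non-parallel elements of ${\cal K}$, are all different. This holds whenever the field depends on one transverse coordinate only, as in the example above. It also holds when the lengths $|p|$, one for each pair $\pm p$, are rationally independent.

Consider a fluctuation proportional to $e^{i\nu\eta}$, with time component $\phi$, spatial part $w$ and electric field $e$. Put $q=\nu/\tau$, $\nabla=(\partial_x,\partial_y,iq)$ and $D=\nabla-iA$. The linearized equations are
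\begin{eqnarray}
w'+P_zw/\tau=e+D\phi,\qquad e'+P_\perp e/\tau=-{\cal H}w-iE\phi,\nonumber\\
D\cdot e+iE\cdot w=0,\qquad {\cal H}w=-D^2w+D(D\cdot w)+2iFw.
\label{eom}
\end{eqnarray}
Here $P_z,P_\perp$ project on the $z$ and transverse components, $E$ is the background electric field and $(Fw)_a=F_{ab}w_b$. The gauge modes are $(\phi,w,e)=(\lambda',D\lambda,-iE\lambda)$.

We measure a fluctuation by the square root of
\[
\sum_p\Big[(1+p^2+q^2)^{1/2}|w_p|^2+(1+p^2+q^2)^{-1/2}|e_p|^2\Big],
\]
summed over all lattice momenta and minimized over gauge transformations. Fix a sufficiently large $\tau_0$. Let $G_\nu(\tau)$ be the largest factor by which this gauge invariant norm can grow between $\tau_0$ and $\tau$. We shall prove the following statements as $\tau\to\infty$.

\medskip\noindent
a) For every background, $\ln G_\nu(\tau)\le{\rm const}\times\sqrt\tau$, uniformly in $\nu$.

\smallskip\noindent
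b) For every background, if $\nu^2/\tau\to\infty$ and $\nu^4/\tau^3\to0$, then
\begin{equation}
\ln G_\nu(\tau)=\big(2\Gamma+o(1)\big)\sqrt\tau .
\label{law}
\end{equation}
c) For every background, $\ln G_\nu(\tau)\le o(\sqrt\tau)$, uniformly for $|\nu|\ge(4{\cal P})^{1/4}\tau^{3/4}$.

\smallskip\noindent
d) For a quartet-free background, (\ref{law}) holds whenever $\nu^4/\tau^3\to0$, and in particular at $\nu=0$. It also holds for $\sup_\nu G_\nu(\tau)$.

\smallskip\noindent
e) For every background, let $\gamma_0$ be the largest real part of a root of
\begin{equation}
\det\big[(\gamma^2+m^2)(\gamma^2-\sN)-\sR\big]=0,
\label{det}
\end{equation}
where $\sR$ is the Hermitian $2\times2$ matrix defined in (\ref{U}) and (\ref{R}). It vanishes for quartet-free backgrounds. If $\gamma_0>0$, then $\ln G_\nu(\tau)=(2\gamma_0+o(1))\sqrt\tau$ for each fixed $\nu$.

\medskip
For example, the initial field $E_z={\cal E}\cos kx$ has $2\Gamma={\cal E}\sqrt{2/(\pi k^3)}$. An isotropic $\sN$ gives $\Gamma=m/\sqrt2$, the rate that was borrowed from static plasmas in Ref.~\cite{Paul}.

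The NLO multiplicity consists of a pair production term and an interference term with the classical field~\cite{GV}. For gluons of color $\pm\alpha$ the second is absent, because the classical field has no such component. Their NLO number is therefore the expectation value of the number operator in the linearized theory.

Let $n(\tau)$ be this number per unit rapidity in Coulomb gauge. We count modes with $|\nu|\ge1$ and with momentum below a fixed cutoff that exceeds all $|p|$ in $S$. We assume that the state at $\tau_0$ is boost invariant, and that the symmetrized two-point function of the creation and annihilation operators is a bounded operator, uniformly in $\nu$. The free vacuum at $\tau_0$ is one such state.

\medskip\noindent
f) For every background and every such state,
\begin{equation}
\ln n(\tau)\ge\big(4\Gamma-o(1)\big)\sqrt\tau,
\label{nlo}
\end{equation}
with equality for quartet-free backgrounds.

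\medskip
In the quartet-free case the NLO term thus overtakes the $O(1/g^2)$ leading order multiplicity at $\tau\simeq\ln^2(1/g^2)/(16\Gamma^2)$. To this accuracy the time does not depend on the spectrum of the seed fluctuations.

\section{The origin of the instability}

Besides $\eps$ and $q$ we use
\begin{equation}
y=q^2/\eps,\quad \kappa^2=q^2+m^2\eps^2,\quad \bar q=\min(|q|,1),\quad s=2\sqrt\tau .
\end{equation}
A dot denotes $d/ds=\eps^{-1}\partial_\tau$. For given $\nu$, $y$ decreases with time. Constants $C,c>0$ are independent of $\nu$ and $\tau$. Norms that differ by a power of $\tau$ give the same results, and we change norm only a bounded number of times. The tool is the method of averaging~\cite{BM}. The main task is to find variables in which it applies uniformly in $\nu$.

\subsection{Hard modes}

At $q=0$, and up to terms in $1/\tau$, (\ref{eom}) reads $\cL w=0$ for the four-vector $(\phi,w)$. The operator $\cL$ has the form of ${\cal H}$ with space-time indices. Let $\cL_n$ be its part of order $A^n$. Then $\cL_2w=A^2w-A(A\cdot w)$. A background wave $ae^{ik\cdot x}$ acts through $\cL_1$ on a transverse null wave $be^{il\cdot x}$ to give $j\,e^{i(k+l)\cdot x}$, with
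\begin{equation}
j(k,l)=(l-k)(a\cdot b)-2(a\cdot l)\,b+2(k\cdot b)\,a .
\label{j}
\end{equation}
This current is conserved and is odd under exchange of the two waves. If $k\parallel l$, it is parallel to $k$. We shall also use repeatedly that three non-zero null vectors with zero sum are parallel.

Call the modes $p\neq0$ hard and the mode $p=0$ soft (subscript $0$). We impose $\nabla\cdot w=0$ on the hard modes. On these modes Gauss' law and the gauge condition give
\begin{equation}
\nabla\cdot e=i(A\cdot e-E\cdot w),\qquad \nabla\cdot D\phi=-\nabla\cdot e+2iqw_z/\tau .
\label{ell}
\end{equation}
For $\tau\ge\tau_0$ these determine the longitudinal $e$ and the hard $\phi$ by convergent Neumann series. The gauge transformation that imposes the condition is obtained in the same way and is a bounded map. One gauge parameter, the soft part of $\lambda$, remains.

For the transverse fields put $\omega=(p^2+q^2)^{1/2}$ and $c_\pm=(\omega^{1/2}w_T\pm i\omega^{-1/2}e_T)/\sqrt2$. Then
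\begin{equation}
c_\pm'=\mp i\omega c_\pm\mp iW(c_++c_-)+\cdots ,
\label{c}
\end{equation}
where the dots stand for terms containing $\phi$, the soft field, $A^2$ or $1/\tau$. The operator $W=\frac12\omega^{-1/2}{\cal H}_1\omega^{-1/2}$ is built from the part of ${\cal H}$ linear in $A$. It is Hermitian, and is a finite sum of shifts in $p$ with $O(\eps)$ entries. Bounds on entries are therefore operator bounds.

The displayed terms change $\cN=\|c_+\|^2+\|c_-\|^2$ at the rate $4\,{\rm Im}(c_+,Wc_-)$. A term of this sum joins two lattice momenta $p$ and $p+k_\perp$. Under the free motion it rotates with frequency
\[
\Delta=\omega_p+\omega_{p+k_\perp}-k^0 .
\]
We can remove it by subtracting from $\cN$ the same term divided by $i\Delta$, inside the imaginary part. Call the total correction $\cN_1$. What remains is the derivative of $\cN_1$ under the interactions, and under the slow change of its coefficients at relative rate $O(1/\tau)$.

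By the triangle inequality $\Delta\ge c$, except for finitely many {\it collinear} entries, whose three momenta are parallel at $q=0$. For these $\Delta\ge c\bar q^2$. They vanish at $q=0$, because $j\parallel k$, and so they are $O(\eps\bar q)$.

\subsection{Large longitudinal momentum}

For $y\ge1$ we fix the last gauge parameter by $w_{0z}=0$. We include the soft mode, with $\omega=|q|$, in $c_\pm$, $W$ and $\cN$. Equations (\ref{ell}) now hold for all modes, and the series converge because $\eps/\bar q\le\eps^{1/2}$.

For $\cN=1$ we have $w_0=O(\bar q^{-1/2})$. Then $\phi_0=O(\eps\bar q^{-2})$ and the hard $\phi$ is $O(\eps\bar q^{-1/2})$. Since $A$ has no soft part, $\phi_0$ acts only on hard modes. All terms omitted from (\ref{c}) are thus $O(\eps^2\bar q^{-2})$.

The new entries of $W$ are $O(\eps\bar q^{-1/2})$ and have $\Delta\ge|q|$. Removing all pair terms gives $\cN_1=O(\eps\bar q^{-3/2})=O(\eps^{1/4})$. The remainder is of order $\eps\bar q^{-3/2}\times\eps\bar q^{-1/2}$. Hence
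\begin{equation}
\Big|\frac{d}{ds}\ln(\cN+\cN_1)\Big|\le C\Big(\eps+\frac1y\Big).
\label{high}
\end{equation}

\subsection{The soft mode and the color current}

For $y$ below a fixed bound we choose $\phi_0=iqe_{0z}/\kappa^2$, and $\cN$ counts hard modes only. Passing to this gauge from the previous one costs a power of $\tau$.

Let $A^v$ be the sum of the $A^p$ with $\hat p=v$, with electric field $E^v$, and let $m_v^2$ be the sum of their $m_p^2$. Since $m_p=m_{-p}$,
\begin{equation}
\sum_vm_v^2\,v=0 .
\label{par}
\end{equation}
Define $\psi=\sum_vv\,A^v$ and $f=\sum_vv\,E^v$. The transverse index carried by $v$ is a label, and dot products act on the index of $A^v$. Note that $\nabla_\perp A=-f+O(\eps^3)$.

Up to $O(\eps^4)$, $\cL_1\psi$ is a finite sum of conserved waves $\eps^2j_Ke^{iK\cdot x}$ with $K=k+l$. Parallel pairs cancel by the antisymmetry of (\ref{j}), so $K^2\neq0$ in every term. Set
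\[
\psi_1=-\eps^2\sum_Kj_Ke^{iK\cdot x}/K^2,\qquad \Psi=\psi+\psi_1 .
\]
Then $\cL_0\psi_1+\cL_1\psi=O(\eps^4)$. Let $f_\Psi=\Psi'+P_z\Psi/\tau-D\Psi_\tau$ be the electric field of $\Psi$, and define
\begin{equation}
J=\av{f_\Psi^*\cdot w-\Psi^*\cdot e},\qquad \varpi=e_{0\perp}-i\av{\psi\cdot w}.
\end{equation}
The leading part of $J$ is $J^0=\av{f\cdot w-\psi\cdot e}$, the color current carried by the waves.

Integration by parts in (\ref{eom}) gives the exact identity
\begin{equation}
J'+J/\tau=\av{(f_\Psi'+P_\perp f_\Psi/\tau+{\cal H}\Psi+iE\Psi_\tau)^*\cdot w-{\cal G}^*\phi},
\label{wr}
\end{equation}
where ${\cal G}=D\cdot f_\Psi+iE\cdot\Psi$. At $q=0$ the right side is $\av{(\cL\Psi)^*\cdot w}$, with the four-dimensional product.

The norm of the state $X$ that is suited to this regime is
\begin{equation}
\|X\|^2=\cN+|w_0|^2+\kappa^{-2}\big(|\varpi|^2+|e_{0z}|^2\big)+\kappa^{-4}|J|^2 .
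\label{norm}
\end{equation}
From now on all error terms carry a factor $\|X\|$. By (\ref{ell}), the hard part of $\phi$ is
\begin{equation}
\phi_h=i\nabla^{-2}(E\cdot w-A\cdot e)_h+O(\eps\kappa)=O(\eps).
\label{phi}
\end{equation}
Put $Q=\av{A^2w-A(A\cdot w)+iE\phi}$. Average (\ref{eom}) over the box, using $\nabla_\perp\cdot w_\perp=-iqw_z$ on the hard modes. This gives
\begin{eqnarray}
\fl w_{0\perp}'=\varpi+i\av{\psi\cdot w}+O(\eps^2),\qquad w_{0z}'=m^2\eps^2\kappa^{-2}e_{0z}+O(\eps^2),\label{s1}\\
\fl e_{0z}'=-q\av{A\cdot w}-Q_z,\label{s2}\\
\fl \varpi'=iJ^0-q^2w_{0\perp}-Q_\perp-2q\av{A_\perp w_z-A_zw_\perp}-\phi_0\av{\psi\cdot A}+O(\eps\kappa^2).\label{s3}
\end{eqnarray}
In (\ref{s3}), the term $2i\av{f\cdot w}$ of $e_{0\perp}'$ has been combined with $\av{\psi\cdot w}'=\av{f\cdot w+\psi\cdot e+\psi\cdot D\phi}+O(\eps^3)$.

We now expand (\ref{wr}). Since $\psi$ is an exact free solution, the terms of order $\eps$ at $q=0$ vanish. Those of order $\eps^2$ cancel by the choice of $\psi_1$. The term $\nabla(iq\psi_z)$ in ${\cal H}\psi$ drops out by the gauge condition. We are left with
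\begin{eqnarray}
\fl J'=q^2\av{\psi\cdot w}+q\av{(A\cdot\psi)w_z+\psi_zA\cdot w-2A_z\psi\cdot w+if_z\phi}\nonumber\\
+\av{(\cL_1\psi_1+\cL_2\psi)^*\cdot w}+q\av{({\cal M}\psi_1)^*\cdot w}+O(\eps\kappa^3),
\label{s4}
\end{eqnarray}
where ${\cal M}$ is the $q$-derivative of the free operator at $q=0$.

In particular $J'=O(\eps\kappa^2)$. For $Y=iJ-\kappa^2w_{0\perp}$ it follows that
\[
\varpi'=Y+O(\eps\kappa),\qquad Y'=-\kappa^2\varpi+O(\eps\kappa^2).
\]
Also $\cN'=O(\eps)\|X\|^2$, $w_{0z}'=O(\eps)$ and $e_{0z}'=O(\eps\kappa)$. Replace $|w_{0\perp}|$ in (\ref{norm}) by $|Y|/\kappa^2$, which gives an equivalent norm. The rotation of $(\varpi/\kappa,Y/\kappa^2)$ preserves this norm, and so
\begin{equation}
\big|\,d\ln\|X\|/ds\,\big|\le C .
\label{rough}
\end{equation}
Together with (\ref{high}) this proves a), both forward and backward in time.

\subsection{Averaging}

Consider a step of fixed length $T$ in $s$. During it $\|X\|$ changes by at most $e^{CT}$, and $\eps,q,\kappa$ change by relative amounts $O(\eps T)$. Let $\beta_\pm=e^{\pm i|p|\tau}c_\pm$, in a polarization basis that is smooth in $q$.

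Each fixed component of $\beta$, and each soft variable normalized as in (\ref{norm}), has $\tau$-derivative $O(\kappa)$. A term of size $\eps$ with a phase $e^{i\Delta\tau}$, $\Delta\ne0$, can therefore be removed by subtracting its quotient by $i\Delta$ from the variable. This changes the variable by $O(\eps)$ and leaves an error $O(\kappa)$ in its $s$-derivative. Each equation contains only finitely many phases. We may thus keep only the phase independent terms, which we call means, and we omit the $O(\kappa)$ errors below.

Resonant entries of $W$ are collinear, hence $O(\eps q)$. The soft field $w_0$ contributes $-2i\sum_v(v\cdot w_0)E^v$ to $e_T'$, up to $O(\eps\kappa)$. The field $\phi_0$ contributes $-i\phi_0(A,E)$ to $(w_T',e_T')$. Let $\hat a_v$ be the limiting amplitude vector $\beta$ of the wave $A^v/\eps$. Taking means,
\begin{equation}
\dot\beta_\pm=-i\sum_v(\phi_0+v\cdot w_0)\,\hat a_{v\pm}\mp\frac{iy}{2|p|}\,\beta_\pm .
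\label{beta}
\end{equation}
The last term is the recoil $\omega-|p|$.

Removing the non-collinear pair terms from $\cN$ shows that $\cN$ too is changed only by the soft forcing, up to $O(\kappa)$. Hence the part of $\beta$ outside a fixed finite set of modes containing $S$ keeps its norm, up to $o(1)$. This controls the infinitely many remaining modes.

Now write
\begin{equation}
\beta=\sum_v\theta_v\hat a_v+r,\qquad \theta_v=\bar\theta+v\cdot\Theta .
\end{equation}
Here $\Theta$ lies in the range of $\sN$, and $r$ is orthogonal to all vectors of the first form. The first part is the field $\chi=\eps^{-1}\sum_v\theta_vA^v$, a color rotation of each wave through an angle that depends on its direction. By (\ref{par}), the means of $\av{A\cdot w}$ and $\av{\psi\cdot w}$ are $\eps m^2\bar\theta$ and $\eps\sN\Theta$, up to $O(\eps\|r\|)$.

The other means in (\ref{s2})--(\ref{s4}) follow from three observations.

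First, take $w=w_0$ and use (\ref{phi}). The means of $\av{E_a|\nabla|^{-2}E_b}$ and $\av{A_aA_b}$ agree, wave by wave. So $Q$ has mean $\eps^2m^2w_0$. The second bracket of (\ref{s4}) has mean $\eps^2w_{0z}\sum_vm_v^2v=0$. The mean of $\av{\psi\cdot A}$ vanishes for the same reason.

Second, take $w=\chi$. A product of two or three waves has a mean only if the waves are parallel, and within one direction $\chi$ and $\psi$ are multiples of $A^v$. So $\chi$ contributes nothing to the means of $Q$, of $\av{A_\perp w_z-A_zw_\perp}$, or of the second bracket of (\ref{s4}). Likewise $\cL_2\psi$ has no mean against the soft mode.

Third, $\psi_1$ contains only momenta with $K^2\ne0$. Therefore $J-J^0$ and the ${\cal M}$ term have no mean, and $\cL_1\psi_1$ has none against the soft mode.

It remains to pair $\cL_1\psi_1+\cL_2\psi$ with $\chi$. As $\cL_1$ is symmetric, the mean is $\eps^3$ times the Hermitian form
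\begin{equation}
U(\theta)=\sum_K\Big({\textstyle\frac12}\,C_{K\mu\nu}^*C_K^{\mu\nu}-\frac{j_K^*\cdot j_K}{K^2}\Big),
\label{U}
\end{equation}
polarized between $\theta_v=v$ and $\theta_v=\bar\theta+v\cdot\Theta$. Here $j_K$ and $C_{K\mu\nu}$ are the sums of $(\theta_l-\theta_k)\,j(k,l)$ and of $(\theta_l-\theta_k)(a_\mu b_\nu-a_\nu b_\mu)$ over unordered non-parallel pairs in ${\cal K}$ with $k+l=K$. We have written $a=a_k$ and $b=a_l$, and $\theta_k$ is the angle of the direction $k_\perp/k^0$. Only differences of angles occur, so $\bar\theta$ drops out.

The terms of (\ref{U}) in which a pair meets itself can be summed. From (\ref{j}),
\begin{eqnarray*}
j^*\cdot j=-2(k\cdot l)|a\cdot b|^2+4d,\\
\fl d=|a\cdot l|^2|b|^2+|k\cdot b|^2|a|^2+2{\rm Re}\big\{(k\cdot b)\big[(a\cdot l)(a\cdot b)^*-(a\cdot l)^*(a\cdot b^*)\big]\big\}.
\end{eqnarray*}
Each pair therefore contributes $|\theta_k-\theta_l|^2$ times
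\[
|a|^2|b|^2+\big(|a\cdot b|^2-|a^*\cdot b|^2\big)-2d/(k\cdot l).
\]
Under $(k,a)\to(-k,a^*)$, $d$ is even and the last two terms are odd, so they cancel in the sum. What is left is $\frac12\sum_{v,v'}m_v^2m_{v'}^2|\theta_v-\theta_{v'}|^2$. By (\ref{par}), then,
\begin{equation}
U(\bar\theta+v\cdot\Theta)=\Theta^\dagger(m^2\sN+\sR)\Theta,
\label{R}
\end{equation}
where $\sR$ collects the interference between different pairs with the same $K$. It is zero for a quartet-free background. The mean of $J'$ is $\eps(\kappa^2\sN+\eps^2\sR)\Theta+O(\eps\kappa^2\|r\|)$.

We introduce
\[
\fl \vartheta=i\Theta,\quad \xi=\frac{iJ}{\kappa^2},\quad u_1=\frac{\varpi}{\kappa},\quad u_2=\frac{Y}{\kappa^2},\quad \Omega=\frac{\kappa}{\eps}=\Big(m^2+\frac{\nu^2}{\tau}\Big)^{1/2},
\]
so that $w_{0\perp}=\xi-u_2$. Let $P$ project on the range of $\sN$, which contains $\xi$. The averaged equations are
\begin{eqnarray}
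\fl \dot\vartheta=\xi-Pu_2+O(y),\qquad \dot\xi=(\sN+\Omega^{-2}\sR)\vartheta+O(\|r\|),\label{a1}\\
\fl \dot u_1=\Omega u_2+O(\|r\|),\qquad \dot u_2=-\Omega u_1+\Omega^{-2}\sR\vartheta+O(\|r\|).\label{a2}
\end{eqnarray}
With $\tilde e=e_{0z}/\kappa$ and $\zeta=(q\bar\theta+\eps w_{0z})/\kappa$, the remaining variables obey
\begin{equation}
\fl \dot{\tilde e}=-m^2\zeta+O(\|r\|),\qquad \dot{\bar\theta}=\frac q\kappa\,\tilde e+O(y),\qquad \dot w_{0z}=\frac{m^2\eps}{\kappa}\,\tilde e .
\label{a3}
\end{equation}
Thus $\dot\zeta=\tilde e+O(y)$, and (\ref{a3}) describes a stable plasma oscillation. By (\ref{beta}), $\|r\|$ is constant over a step, up to $o(1)$, when $y\to0$.

Dropping $r$ and $y$ and freezing $\Omega$, the exponents $\gamma$ of (\ref{a1}) and (\ref{a2}) satisfy
\begin{equation}
\det\big[(\gamma^2+\Omega^2)(\gamma^2-\sN)-\sR\big]=0 .
\label{disp}
\end{equation}
This equation explains the relation to hard loop theory. If $U$ is omitted, that is if $\sR=-m^2\sN$, each eigenvalue $\sigma$ of $\sN$ gives
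\[
\gamma^4+(\nu^2/\tau+m^2-\sigma)\gamma^2-\sigma\nu^2/\tau=0 .
\]
For $\sigma=m^2/2$ this is the local dispersion relation of the hard loop equation of Ref.~\cite{RR}. Its growth rate vanishes as $\nu^2/\tau\to0$. The term $U$ is the energy needed to rotate coherent waves against one another in color space. It is negligible for $\nu^2\gg\tau$, but it controls the growth at smaller $\nu$. For $\sR=0$ the determinant factorizes, and the growth rate does not depend on $\nu$.

\section{The growth law}

\subsection{Inside the band}

In b), in e) and in the first part of d), we can choose $\tau_1\to\infty$ with $\tau_1/\tau\to0$ such that $y\to0$ throughout $[\tau_1,\tau]$. By a), used in both directions of time, the interval $[\tau_0,\tau_1]$ affects $\ln G_\nu$ only by $o(\sqrt\tau)$.

Split $X=(H,Z)$ as follows. In b) and d) the terms $\Omega^{-2}\sR$ are $o(1)$ or zero. There we take $H=(\vartheta,\xi)$ and $Z=(u_1,u_2,r,\bar\theta,w_{0z},\tilde e)$. In e), $\Omega\to m$, and we move $u_1,u_2$ into $H$. (If $\sN$ is singular the background is quartet-free, and e) follows from d).) By (\ref{a1})--(\ref{a3}), one step gives
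\begin{eqnarray}
H\mapsto e^{T\Lambda}H+O_T(\|Z\|)+o(1)\|X\|,\nonumber\\
\|Z\|\mapsto\ \mbox{at most}\ \ C(1+T)^2\|Z\|+o(1)\|X\| .
\label{step}
\end{eqnarray}
Here $C$ is independent of $T$ and $\Lambda$ is a constant matrix. The largest real part $\gamma$ of its eigenvalues is $\Gamma$ in b) and d). By (\ref{disp}) it is $\gamma_0$ in e).

We now use the standard invariant cone argument. Write $H=H_++H_-$, where $H_+$ belongs to the eigenvalues with real part $\gamma$. Fix a small $\delta>0$. Choose $T$ so large that $L=e^{(\gamma-\delta)T}\ge2$, that $e^{T\Lambda}$ stretches $H_+$ by a factor between $L$ and $e^{(\gamma+\delta)T}$, and that the growth factors of $H_-$ and $Z$ are below $L/4$.

Next put $I=|H_-|+M\|Z\|$, with $M\ge1$ so large that the $O_T(\|Z\|)$ term changes $|H_\pm|$ by at most $I/4$. At late times (\ref{step}) has two consequences. First, $|H_+|+I$ grows by at most $2e^{(\gamma+\delta)T}$ per step. Second, for any fixed $0<\varrho\le1$, the cone $I\le\varrho|H_+|$ is mapped into itself, and inside it $|H_+|$ grows by at least $L/2$ per step.

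We let the last step end at $\tau$, so that the number of steps is $(2+o(1))\sqrt\tau/T$. Since $\delta$ is arbitrary and $T$ can be taken arbitrarily large, the first consequence is the required upper bound. The second gives the lower bound once two points are checked.

The first point is that the cone contains data obeying Gauss' law. Its hard part is solved by (\ref{ell}), and its soft part reads
\begin{equation}
qe_{0z}=-\rho,\qquad \rho=\av{E\cdot w-A\cdot e}.
\label{gauss}
\end{equation}
Take $\bar\theta=w_{0z}=e_{0z}=0$, and choose $\Theta$, $w_{0\perp}$ and $\varpi$ according to the desired $H$. We need $\rho=0$ and $J=-i\kappa^2\xi$, which is $o(\eps)$. On $\chi$, both $\rho$ and $J^0$ are Wronskians of waves in phase, so $\rho$ and $J$ are already $o(\eps)$. Adding the phase shifted waves $\eps^{-1}\sum_v(\bar z+v\cdot z)\,\partial_\tau^{-1}A^v$ changes $(\rho,J)$ by $-2\eps(m^2\bar z,\sN z)$ to leading order. Both conditions can thus be met with $\bar z,z=o(1)$, and hence with $Z=o(1)$.

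The second point is that the growth is not a gauge artifact. Two representatives that obey our condition on the hard modes differ by a multiple of the gauge mode $X_g$ with $\lambda=1+O(\eps q)$. This mode has
\[
\bar\theta\simeq-i\eps,\qquad w_{0z}\simeq iq,\qquad \vartheta=o(\eps),\qquad \varpi,\,e_{0z}=O(\eps^2).
\]
It also has $J=-\av{{\cal G}^*\lambda}=O(\eps^2\kappa)$, because ${\cal G}=iqf_z+O(\eps^2\kappa)$ and $\av{f_z}=0$. So $\|X_g\|\le C\kappa$, while its $Z$ component is at least $c\kappa$. For small $\varrho$, $X_g$ therefore makes a fixed positive angle with the cone. Every representative of a state $X$ in the cone then has norm at least $c\|X\|$. Gauge fixing is a bounded map, so the gauge invariant norm is at least $\tau^{-C}\|X\|$. This proves b), e) and the first part of d).

\subsection{The edge of the band}

Let $y$ lie in a fixed interval $[y_0,y_1]$ with $y_0>0$. Then $\Omega\to\infty$ and $\kappa^2\simeq q^2$. By (\ref{a2}), the integral of $u_2$ over any part of a step is $O(1/\Omega)$. In (\ref{beta}) we may therefore replace $w_{0\perp}$ by $iJ^0/q^2$. By (\ref{gauss}) we may replace $\phi_0$ by $-i\rho/q^2$.

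Let $\theta_p$ be the coefficient of $A^p/\eps$ in the hard field, and put
\[
n_p=\av{E^p\cdot w-A^p\cdot e}/(q^2m_p).
\]
Then $\rho=q^2\sum_pm_pn_p$ and $J^0=q^2\sum_p\hat p\,m_pn_p$. Equation (\ref{beta}) closes on these variables. It gives $\dot n_p=m_p\theta_p$ and
\begin{equation}
\ddot n_p=\sum_{p'\in S}m_pm_{p'}(\hat p\cdot\hat p'-1)\,n_{p'}-\frac{y^2}{4|p|^2}\,n_p .
\label{edge}
\end{equation}
The rest of $\beta$ keeps its norm and $w_{0z}$ is constant, up to $o(1)$. The variables $\xi$ and $\tilde e$ are bounded by $C\|\beta\|$, and $(u_1,u_2)$ is an oscillator driven by $\beta$.

A step therefore multiplies $\|X\|$ by at most $C(1+T)^2e^{\gamma(y)T}+o(1)$. Here $\gamma(y)^2$ is the largest eigenvalue of the symmetric matrix in (\ref{edge}), or zero if that eigenvalue is negative.

This matrix is bounded above by $m_pm_{p'}\,\hat p\cdot\hat p'-\delta_{pp'}y^2/(4|p|^2)$. The first term has the same non-zero eigenvalues as $\sN$, so $\gamma(y)\le\Gamma$. Multiplying by $2|p|$ on both sides shows that $\gamma(y)=0$ for $y^2\ge4{\cal P}$.

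Under the hypothesis of c), $y^2\ge4{\cal P}$ at all times up to $\tau$. By (\ref{high}), the period with $y\ge y_1$ contributes at most $C\sqrt\tau/y_1+C\ln\tau$ to $\ln G_\nu$. Taking $y_1$, then $T$, then $\tau$ large proves c).

For the last part of d) we divide the history of any $\nu$ into three periods. We use (\ref{high}) for $y\ge y_1$, (\ref{edge}) for $y_0\le y\le y_1$, and (\ref{step}) for $y\le y_0$. The number $y_0$ is chosen after the step length in (\ref{step}), small enough to control its error terms. In each period the rate per unit $s$ exceeds $\Gamma$ by an arbitrarily small amount at most, uniformly in $\nu$. This completes d).

\subsection{The multiplicity}

For $|\nu|\ge1$ the full Coulomb gauge is reached by adding a multiple of $X_g$, at the cost of a power of $\tau$. Each creation or annihilation operator at time $\tau$ is a linear functional $\ell$ of those at $\tau_0$. By assumption its symmetrized mean square is at most $C\|\ell\|^2$.

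That mean square is also at least $c\|\ell\|^2$. Indeed, there is a conjugate functional of the same norm whose commutator with $\ell$ is proportional to $\|\ell\|^2$, and the uncertainty relation applies. The modes below the cutoff number $O(\tau)$ per unit rapidity, so their zero point terms are negligible.

Since $\|\ell\|\le\tau^CG_\nu(\tau)$, d) gives the upper bound in f). For the lower bound, take $\tau^{0.6}\le\nu\le\tau^{0.7}$ and the growing solution constructed for b). It has $\xi\simeq\Gamma\vartheta$, so $|\vartheta|\ge c\|X\|$, while $|\bar\theta|\le C\varrho\|X\|$. Adding a multiple of $X_g$ changes $\vartheta$ by only $o(1)$ times the change in $\bar\theta$. Hence $|\vartheta|+|\bar\theta|\ge c\|X\|$ in Coulomb gauge as well.

These two quantities depend only on modes with $p\in S$. At least one such mode therefore has $\ln\|\ell\|\ge(2\Gamma-o(1))\sqrt\tau$. Integrating $\|\ell\|^2$ over this range of $\nu$ proves (\ref{nlo}).

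\medskip
Several questions remain open. With quartets we have found the exponent for fixed $\nu$ when $\gamma_0>0$, and for $\tau^{1/2}\ll|\nu|\ll\tau^{3/4}$, but for $|\nu|\sim\sqrt\tau$ we have only the bound a). Our band widens as $\tau^{3/4}$, whereas Ref.~\cite{Paul} saw linear widening at finite times in non-Abelian fields with an ultraviolet tail. The term $U$ offers a mechanism for the boost invariant growth seen in Ref.~\cite{PAL}, but we have not shown that it is the one at work there. Extending the proof to such backgrounds requires control of their own nonlinear evolution at late times.

\end{document}
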